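\documentclass[11pt]{amsart}
\usepackage{amsfonts,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\W}{\mathcal W}
\newcommand{\Cinf}{\mathcal C^\infty}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\dv}{\operatorname{div}}
\begin{document}
\title{A Poincar\'e lemma for degenerate singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find all the obstructions to the smooth Poincar\'e lemma for a completely
integrable system whose momentum map is real analytic and regular in
codimension one. The singularities may be degenerate and of any corank. The
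equations $X_i(G)=g_i$ have a $\Cinf$ solution if and only if they have a
formal solution along each fibre. The same holds for relative forms of degree
$p$ with respect to any analytic map which is regular in codimension $p$. We
derive consequences for normal forms, and we show that infinitesimal stability
in the analytic category does not imply it in the smooth one.
\end{abstract}
\maketitle

\section{Introduction}

Let $F=(F_1,\dots,F_n)$ be a completely integrable system with Hamiltonian
vector fields $X_1,\dots,X_n$, and let $g_1,\dots,g_n$ be smooth functions such
that $X_i(g_j)=X_j(g_i)$. The Poincar\'e lemma with parameters provides a smooth
solution of
\begin{equation}\label{main}
X_i(G)=g_i,\qquad i=1,\dots,n,
\end{equation}
near any regular point. Near a Liouville torus there is a solution exactly when
the averages of the $g_i$ on the neighbouring tori vanish.

Now let $F$ be singular. What is the complete list of obstructions to
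\eqref{main}? This is the linear problem behind the normal forms and the
symplectic classification of singular Lagrangian fibrations.

For non-degenerate points the answer goes back to Guillemin and Schaeffer
\cite{GS}, Colin de Verdi\`ere and Vey \cite{CV} and Eliasson \cite{El}, and it
was completed by Miranda and V\~u Ng\d{o}c \cite{MV}: the equations become
solvable after first integrals are subtracted from the $g_i$. Their proof goes
through the elliptic, hyperbolic and focus-focus blocks, solving first for
Taylor series and then for flat functions. For degenerate singularities, the
smooth results known to us reduce to one degree of freedom. The most advanced
are those of Kudryavtseva and Martynchuk on parabolic orbits \cite{KM}. On
relative forms, there is the work of Roche \cite{Ro} on germs of one function
with an algebraically isolated singularity, and that of Moussu and Tougeron
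\cite{MT} in degree zero.

Much more is known for analytic or algebraic data; see
\cite{Ga,GvS,BGK,Ku} for integrable systems and \cite{Bo} for polynomial maps.
The difficulty in passing to smooth data is that a degenerate singularity has in
general no model in which flat functions can be integrated by a formula.

In this note we solve the problem without using any model. We assume only that
$F$ is real analytic and that its complex critical set has codimension two. We
prove that \eqref{main} has a smooth solution as soon as it has a formal
solution along each fibre, with no uniformity required of these formal solutions
(Theorem~\ref{thm:ham}). The result holds for germs, near a fibre, and globally.
Behind it is a relative Poincar\'e lemma, in every degree, for analytic maps
(Theorem~\ref{thm:forms}).

Section~\ref{sec:def} gives applications to deformations. A smooth integrable
system which agrees with $F$ to infinite order along the singular fibres is
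symplectically equivalent to $F$ near each of them. Smooth symplectic forms for
which $F$ is integrable are classified by formal data along the fibres, which
bears on Problems~2.3 and~2.4 of \cite{BMMT}. Finally, real fibres carry
obstructions that analytic data do not see: we exhibit a polynomial germ for
which the statement of \cite{MV} is true for analytic functions and false for
smooth ones.

The proof combines two ideas which have precedents. We prolong a form by the
Godbillon--Vey algorithm, as Malgrange did in his singular Frobenius theorem
\cite{Ma2}. We then work with Whitney forms on the graph of $F$. The statement
we need about these (Proposition~\ref{prop:whitney}) is closely related to the
direct image theorem of Kashiwara and Schapira \cite{KS}; we give a direct
proof.

\section{The result}

Throughout, $M$ is a real analytic manifold and
$F=(F_1,\dots,F_n)\colon M\to\R^n$ is a real analytic map. All other objects are
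$\Cinf$ unless we say otherwise. We call $F$ \emph{proper} if it is proper as a
map into some open subset of $\R^n$.

\begin{defn}
Let $p\geq1$. The map $F$ is \emph{regular in codimension $p$} if, for each
$x\in M$, the critical set of the complexified germ of $F$ at $x$ has
codimension at least $p+1$.
\end{defn}

Put $d=\dim M-n$. If the complex fibres meet the critical set in dimension at
most $d-p$, then $F$ is regular in codimension $p$, by Sard's theorem. Thus a
map whose complex fibres have isolated singularities is regular in codimension
$p$ for all $p\leq d$. An integrable system is regular in codimension one
whenever its complex fibres are singular only in dimension less than $n$. This
covers the non-degenerate singularities and, more generally, all those near
which the points of rank $k$ of a complex fibre form a set of dimension at most
$k$.

Suppose first that $\dim M=2n$, that $\omega$ is a smooth symplectic form on
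$M$, and that $\{F_i,F_j\}=0$. Define $X_i$ by $\iota_{X_i}\omega=dF_i$. We say
that $g=(g_1,\dots,g_n)$ is \emph{exact} if \eqref{main} has a smooth solution.
We say that $g$ is \emph{formally exact along} a closed set $Y$ if there is a
smooth $G$ such that all the $g_i-X_i(G)$ are flat along $Y$. When $Y$ is a
point, this means that \eqref{main} can be solved in formal power series.

Write $e_1,\dots,e_n$ for the standard basis of $\N^n$. We shall see that, if
$g$ is formally exact at every point, there are smooth $1$-forms $\alpha_I$,
$I\in\N^n$, such that $\alpha_0(X_i)=g_i$ and
\begin{equation}\label{gv}
d\alpha_I=\sum_{j=1}^n dF_j\wedge\alpha_{I+e_j}.
\end{equation}
The integrals $\int_\gamma\alpha_I$, where $\gamma$ is a subanalytic cycle
contained in a fibre, do not depend on the choice of these forms. We call them
the \emph{periods} of $g$. On a family of Liouville tori they are the partial
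derivatives of the usual period functions.

\begin{thm}\label{thm:ham}
Let $F$ be an integrable system which is regular in codimension one, let $g$ be
smooth and let $K\subset M$ be compact. The following are equivalent.
\begin{enumerate}
\item[(a)] $g$ is exact in a neighbourhood of $K$.
\item[(b)] In some open neighbourhood $U$ of $K$, $g$ is formally exact along
each fibre of $F|_U$.
\item[(c)] In some open neighbourhood $U$ of $K$, $g$ is formally exact at each
point and all its periods vanish.
\end{enumerate}
If $F$ is proper, then $g$ is exact on $M$ if and only if {\rm(b)}, or
{\rm(c)}, holds with $U=M$.
\end{thm}

Now let $M$ have any dimension. A $p$-form $\alpha$ is called \emph{exact
relative to $F$}, or here simply exact, if
\[
\alpha=du_0-\sum_j dF_j\wedge u_{e_j}
\]
for some smooth $(p-1)$-forms $u_0,u_{e_j}$. Formal exactness along $Y$ means
the same equality modulo forms which are flat along $Y$. Periods are defined as
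before, from a family of $p$-forms satisfying \eqref{gv} with
$\alpha_0=\alpha$, and from $p$-cycles in the fibres.

\begin{thm}\label{thm:forms}
Let $F$ be regular in codimension $p$. Then all the assertions of
Theorem~\ref{thm:ham} hold for smooth $p$-forms $\alpha$ in place of $g$.
\end{thm}

\begin{cor}\label{cor:closed}
If in either theorem $F$ is proper, then the exact elements form a closed
subspace for the $\Cinf$ topology.
\end{cor}

The analyticity of $F$ cannot be omitted (Remark~\ref{rem:smooth}). We leave
open whether the hypothesis on the codimension can be weakened.

\section{Preliminaries}

We collect here the known results that we use.

\subsection{Division}
\emph{Malgrange's theorem} \cite[Ch.~VI, \S1]{Ma1} states the following. Let $A$
be a matrix of real analytic functions and $\phi$ a vector of smooth functions.
If $A\psi=\phi$ has a formal power series solution at every point, then it has a
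smooth solution. Moreover, by \L ojasiewicz's inequality, if $\phi$ is flat
along the zero set of an analytic function $h$, then $\phi/h$ extends to a
smooth function flat along that set.

We also need the \emph{acyclicity lemma} \cite[\S1.4]{BH}. Let
$0\to L_k\to\dots\to L_0$ be a complex of finite free modules over a regular
local ring. If it is exact after localization at every prime of height less than
$k$, then it is exact.

\subsection{Subanalytic sets}
Subanalytic will mean globally subanalytic \cite{BM2,DM}. For a bounded, locally
closed subanalytic set $Z$ we put $\partial Z=\bar Z\setminus Z$, with the
convention $\dist(\cdot,\emptyset)=1$. By \L ojasiewicz's inequality, every
continuous subanalytic function on $Z$ is \emph{tempered}, that is, bounded by a
multiple of a negative power of $\dist(\cdot,\partial Z)$.

A bounded \emph{cell} in $\R^m$ is built one coordinate at a time. Over the cell
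already built, the next coordinate is either equal to an analytic subanalytic
function $\xi$, or lies strictly between two such functions $\xi<\zeta$. In the
second case the coordinate is called free. Every compact subanalytic set is a
finite disjoint union of cells $C$ such that each $\partial C$ is a union of
cells of smaller dimension; see \cite[Ch.~4, 1.13]{vdD} and \cite[\S4]{DM}.

\subsection{Whitney functions}
For $Z$ as above, let $\W(Z)$ be the space of smooth functions flat along
$\partial Z$, modulo those flat along $\bar Z$. Its elements are fields of
Taylor series on $Z$. The following facts are standard
\cite{Ma1,BM1,BM2,KS}.

\begin{itemize}
\item[(W1)] If $Z'\subset Z$ is subanalytic and closed in $Z$, the sequence
\[
0\to\W(Z\setminus Z')\to\W(Z)\to\W(Z')\to0
\]
is exact. This expresses the regular separation of closed subanalytic sets.
\item[(W2)] A field of Taylor series on $Z$ belongs to $\W(Z)$ if and only if it
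comes from a smooth function near each point of $Z$ and each of its coefficients
tends to $0$ at $\partial Z$. This is Hestenes' lemma for subanalytic sets.
\end{itemize}

They imply an invariance property.

\begin{itemize}
\item[(W3)] Let $\Psi$ be an analytic, subanalytic local diffeomorphism defined
near $Z$, which maps $Z$ homeomorphically onto a bounded set $Z'$. Then
$\Psi^*\colon\W(Z')\to\W(Z)$ is an isomorphism.
\end{itemize}

Indeed, the derivatives of $\Psi$ on $Z$ and of its local inverses on $Z'$ are
tempered. So are $1/\dist(\Psi(\cdot),\partial Z')$ and its analogue for
$\Psi^{-1}$. Hence (W2) applies in both directions.

For $Y\subset\R^N$ compact and subanalytic, let $\W^\bullet(Y)$ be the de Rham
complex with coefficients in $\W(Y)$. By the \emph{Whitney--de Rham theorem} of
Brasselet and Pflaum \cite{BP}, and Stokes' formula, integration over
subanalytic cycles identifies its cohomology with $H^\bullet(Y;\R)$.

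More generally, let $(z,x)$ be coordinates on $\R^n\times\R^N$. For
$Z\subset\R^n\times\R^N$ we denote by $\W^\bullet(Z)$ the complex of forms in
$dx_1,\dots,dx_N$ with coefficients in $\W(Z)$ and differential $d_x$. We write
$\mathcal H^p(Z)$ for its cohomology. In particular,
\begin{equation}\label{point}
\mathcal H^p(\{s\}\times Y)=H^p(Y;\R)[[z-s]].
\end{equation}

\section{Lifting a form to the graph}

In this section $F$ is regular in codimension $p$, and $U\subset M$ is open. The
letter $R$ stands either for $\Cinf(U)$ or for the ring of formal power series
at a point of $M$.

\subsection{Prolongations}
A \emph{prolongation} of a $p$-form $\alpha$ is a family
$(\alpha_I)_{I\in\N^n}$ which satisfies \eqref{gv} and $\alpha_0=\alpha$. We
start with a variant of the de Rham--Saito division lemma \cite{Sa}.

\begin{lemma}\label{lem:koszul}
Let $r\geq0$, and let $\eta_J$, $|J|=r+1$, be $p$-forms over $R$ such that
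$\sum_j dF_j\wedge\eta_{I+e_j}=0$ for all $|I|=r$. Then there are
$(p-1)$-forms $\zeta_L$ over $R$, $|L|=r+2$, such that
$\eta_J=\sum_j dF_j\wedge\zeta_{J+e_j}$.
\end{lemma}

\begin{proof}
By Malgrange's theorem it is enough to treat the formal case. Let $L^{q,k}$ be
the free module of homogeneous polynomials $\sum_{|I|=k}\eta_Iw^I/I!$ whose
coefficients are $q$-forms, and put
$\kappa=\sum_j dF_j\wedge\partial/\partial w_j$. We claim that
\[
0\to L^{0,r+p+1}\xrightarrow{\ \kappa\ }\cdots\xrightarrow{\ \kappa\ }
L^{p,r+1}\xrightarrow{\ \kappa\ }L^{p+1,r}
\]
is exact; this contains the lemma. The maximal minors of $dF$ generate an ideal
of height at least $p+1$. After localization at a prime of height at most $p$,
the $dF_j$ are therefore part of a basis of the $1$-forms. The operator $\kappa$
then becomes the exterior derivative on polynomial forms in $w$, tensored with a
free module. This is exact in positive polynomial degree. The acyclicity lemma
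proves the claim.
\end{proof}

\begin{lemma}\label{lem:unique}
Let $\alpha_I$, $|I|\leq r$, be $p$-forms over $R$ satisfying \eqref{gv} for
$|I|<r$. If $\alpha_0$ is exact over $R$, there are $(p-1)$-forms $u_I$,
$|I|\leq r+1$, such that
\begin{equation}\label{cob}
\alpha_I=du_I-\sum_j dF_j\wedge u_{I+e_j},\qquad |I|\leq r.
\end{equation}
The forms $u_I$ found for one value of $r$ can be kept for the next.
\end{lemma}

\begin{proof}
For $r=0$ this is the hypothesis. Assume \eqref{cob}, and suppose that the
$\alpha_J$ with $|J|=r+1$ are also given. Differentiating \eqref{cob} gives
\begin{equation}\label{dcob}
d\alpha_I=\sum_j dF_j\wedge du_{I+e_j},\qquad |I|=r.
\end{equation}
Comparing with \eqref{gv}, we see that the forms $\eta_J=du_J-\alpha_J$ satisfy
the hypothesis of Lemma~\ref{lem:koszul}. Take $u_L=\zeta_L$ for $|L|=r+2$.
\end{proof}

\begin{prop}\label{prop:prol}
A smooth $p$-form which is formally exact at each point of $U$ has a smooth
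prolongation on $U$.
\end{prop}

\begin{proof}
Suppose that the $\alpha_I$ are constructed for $|I|\leq r$. The equations
\eqref{gv} with $|I|=r$ form a linear system with analytic coefficients for the
unknowns $\alpha_J$, $|J|=r+1$. At any point of $U$, apply
Lemma~\ref{lem:unique} to the Taylor series of the $\alpha_I$. By \eqref{dcob},
$\alpha_J=du_J$ is a formal solution of the system. Malgrange's theorem gives a
smooth one.
\end{proof}

\subsection{The class of a form along a fibre}
Let $(\alpha_I)$ be a prolongation of $\alpha$. By Borel's theorem there is a
$p$-form $\tilde\alpha$ on $U$, depending smoothly on $z\in\R^n$, whose Taylor
expansion along the graph $\{z=F(x)\}$ is
\[
\tilde\alpha\sim\sum_I\frac{(z-F(x))^I}{I!}\,\alpha_I(x).
\]
The relations \eqref{gv} say exactly that $d_x\tilde\alpha$ is flat along the
graph. We call $\tilde\alpha$ a \emph{lift} of $\alpha$. Likewise \eqref{cob},
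for all $I$, says that $\tilde\alpha-d_x\tilde u$ is flat along the graph, where
$\tilde u$ is built from the $u_I$ in the same way.

Embed $M$ as a closed analytic submanifold of some $\R^N$, and extend forms to a
neighbourhood by a tubular retraction. For each compact subanalytic subset
$\Gamma$ of the graph of $F|_U$, a lift then defines a class in
$\mathcal H^p(\Gamma)$. This class is zero if $\alpha$ is exact, by
Lemma~\ref{lem:unique}. Applying this to the difference of two lifts, we see
that the class depends only on $\alpha$.

If $Y\subset U\cap F^{-1}(s)$ is compact and subanalytic, we denote by
$\pi_Y(\alpha)$ the class on $\{s\}\times Y$. Under \eqref{point},
\begin{equation}\label{per}
\langle\pi_Y(\alpha),\gamma\rangle=\sum_I\frac{(z-s)^I}{I!}\int_\gamma\alpha_I .
\end{equation}
So the periods are well defined, and they all vanish if and only if all the
$\pi_Y(\alpha)$ do. If $\chi$ is a smooth function on $\R^n$, then
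$\chi(z)\tilde\alpha$ is a lift of $\chi(F)\alpha$. Therefore
\begin{equation}\label{lin}
\pi_Y(\chi(F)\alpha)=\chi(z)\,\pi_Y(\alpha).
\end{equation}

\section{Whitney forms depending on parameters}

For $Z\subset\R^n\times\R^N$ and $S\subset\R^n$, let $Z_S$ be the part of $Z$
which lies over $S$, and put $Z_s=Z_{\{s\}}$.

\begin{prop}\label{prop:whitney}
Let $\Gamma\subset\R^n\times\R^N$ be compact and subanalytic. For every $p$ the
restriction map
\[
\mathcal H^p(\Gamma)\longrightarrow\prod_{s\in\R^n}\mathcal H^p(\Gamma_s)
\]
is injective.
\end{prop}

\begin{proof}
We treat one cell, then the cells over one stratum of the base, and then
$\Gamma$ itself.

\medskip\noindent\textbf{1. One cell.}
Let $C\subset\R^n\times\R^N$ be a bounded cell, with the coordinates $z$ taken
first. Let $k$ be the number of free coordinates among the $x_i$, and let $S$ be
an open subanalytic subset of the projection of $C$ to $\R^n$. We claim that
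$\mathcal H^q(C_S)=0$ for $q\neq k$, and that there is an isomorphism
\begin{equation}\label{cell}
\mathcal H^k(C_S)\simeq\W(S)
\end{equation}
which commutes with multiplication by smooth functions of $z$ and with the
$\partial/\partial z_j$. The same holds with $S$ replaced by one of its points,
compatibly with restriction.

A cell is a graph over an open set in the space of its free coordinates. Each
function $\xi_i,\zeta_i$ in the definition of $C$ therefore extends to an
analytic subanalytic function near its domain, depending only on the preceding
free coordinates. Put $x_i'=(x_i-\xi_i)/(\zeta_i-\xi_i)$ if $x_i$ is free, and
$x_i'=x_i-\xi_i$ otherwise. After a permutation of the $x_i'$, the map
$\Psi(z,x)=(z,x')$ sends $C_S$ onto $S\times(0,1)^k\times\{0\}$. It satisfies
the hypotheses of (W3). It preserves $z$, so $\Psi^*$ commutes with $d_x$.

An element of $\W(S\times(0,1)^k\times\{0\})$ is a formal series in
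$x'_{k+1},\dots,x'_N$ with coefficients in $\W(S\times(0,1)^k)$. The formal
Poincar\'e lemma eliminates these last variables. In each remaining variable $t$
we use the homotopy operator of de Rham theory with compact supports,
\[
\phi\,dt\longmapsto\int_0^t\phi-b(t)\int_0^1\phi,
\]
where $b=0$ near $0$ and $b=1$ near $1$. This operator preserves the functions
flat along
$(\partial S\times[0,1]^k)\cup(\bar S\times\partial([0,1]^k))$, and also those
flat along $\bar S\times[0,1]^k$. So the cohomology is concentrated in degree
$k$, and integration over the cube gives \eqref{cell}. The same formulas apply
over a point of $S$.

Integration over the cube commutes with functions of $z$ and with
$\partial/\partial z_j$. Furthermore
\[
\partial_{z_j}\Psi^*\beta=\Psi^*(\partial_{z_j}\beta+d_x\iota_V\beta+\iota_Vd_x\beta),
\]
where $V$ is a vector field in the directions $x'$ with tempered derivatives.
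Thus $\Psi^*$ commutes with $\partial/\partial z_j$ in cohomology. The claim
follows.

\medskip\noindent\textbf{2. One stratum of the base.}
Let $A$ be the projection of $\Gamma$, and let $m=\dim A$. Decompose $\Gamma$
into cells as in Section~3.2. Choose a compact subanalytic set $B\subset A$ of
dimension less than $m$ which contains those projections of cells that have
dimension less than $m$, and the frontiers of the other projections. The set
$A\setminus B$ has finitely many components. After enlarging $B$ we may assume
that each component $S$ is either disjoint from, or an open subset of, the
projection of any given cell. In particular $S$ is a connected manifold.

Fix $S$, and let $\Gamma^k_S$ be the union of the sets $C_S$ whose fibres have
dimension at most $k$. For a cell lying over $S$ this fibre dimension is
$\dim C-m$. By the condition on frontiers, $\Gamma_S^k$ is closed in $\Gamma_S$,
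and the pieces $C_S$ of $\Gamma^k_S\setminus\Gamma^{k-1}_S$ are open and closed
in it. Let $c_k$ be their number. By (W1) and Step~1, the usual argument of
cellular cohomology identifies $\mathcal H^\bullet(\Gamma_S)$ with the
cohomology of a complex
\begin{equation}\label{cellular}
\W(S)^{c_0}\xrightarrow{\ \delta\ }\W(S)^{c_1}\xrightarrow{\ \delta\ }\cdots .
\end{equation}
The maps $\delta$ are connecting homomorphisms. They commute with smooth
functions of $z$ and with the $\partial/\partial z_j$.

It follows that they are constant matrices. To see this, take $s\in S$ and a
cut-off function $\chi$ equal to $1$ near $s$, with support so small that
$\chi\in\W(S)$. Let $e$ be a basis vector of $\R^{c_k}$. Then
$\partial_{z_j}\delta(\chi e)=\delta((\partial_{z_j}\chi)e)$ vanishes near $s$,
so $\delta(\chi e)$ is constant near $s$. If $\phi$ is a smooth function
representing an element of $\W(S)$, then
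$\chi\,\delta(\phi e)=\phi\,\delta(\chi e)$. Hence $\delta$ is given near $s$ by
a constant matrix, and $S$ is connected.

Let $E^p$ be the cohomology of the complex $\R^{c_\bullet}$ defined by these
matrices. Then $\mathcal H^p(\Gamma_S)=E^p\otimes\W(S)$. Over a point $s\in S$
the same construction gives a complex $\R[[z-s]]^{c_\bullet}$, onto which
\eqref{cellular} maps by restriction. It has the same matrices. So
$\mathcal H^p(\Gamma_s)=E^p\otimes\R[[z-s]]$, and restriction consists in taking
the Taylor series at $s$. An element of $\W(S)$ is determined by its Taylor
series at the points of $S$. Consequently
\begin{equation}\label{inj}
\mathcal H^p(\Gamma_S)\longrightarrow\prod_{s\in S}\mathcal H^p(\Gamma_s)
\quad\text{is injective.}
\end{equation}

\medskip\noindent\textbf{3. Induction on $m$.}
There is nothing to prove if $\Gamma$ is empty. Let
$\sigma\in\mathcal H^p(\Gamma)$ vanish on every $\Gamma_s$. By induction it
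vanishes on $\Gamma_B$. By (W1) it is the image of an element of
\[
\mathcal H^p(\Gamma\setminus\Gamma_B)=\bigoplus_S\mathcal H^p(\Gamma_S).
\]
This element has the same restriction as $\sigma$ to $\Gamma_s$ for each
$s\in A\setminus B$. By \eqref{inj} it is zero, and so is $\sigma$.
\end{proof}

\section{The proof of Theorems~\ref{thm:ham} and~\ref{thm:forms}}

\subsection{Relative forms}
The implication (a)$\Rightarrow$(b) is obvious. The next lemma, together with
\eqref{per}, gives (b)$\Rightarrow$(c).

\begin{lemma}\label{lem:fibre}
Let $\alpha$ be formally exact at each point of $U$, and formally exact along
$U\cap F^{-1}(s)$. Then $\pi_Y(\alpha)=0$ for every compact subanalytic subset
$Y$ of this fibre.
\end{lemma}

\begin{proof}
Subtracting an exact form, we may assume that $\alpha$ is flat along the fibre.
For each $k$ the form $\alpha'=|F-s|^{-2k}\alpha$ is then smooth and flat along
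the fibre. It is formally exact at the points of the fibre, where its Taylor
series is zero. It is also formally exact elsewhere, because multiplication by a
smooth function of $F$ preserves exactness. By \eqref{lin},
$\pi_Y(\alpha)=|z-s|^{2k}\pi_Y(\alpha')$. Since $k$ is arbitrary, the formal
series $\pi_Y(\alpha)$ is zero.
\end{proof}

For (c)$\Rightarrow$(a) we prove a slightly more general statement.

\begin{lemma}\label{lem:glue}
Let $\alpha$ be formally exact at each point of $U$, and let $K'\subset U$ be
compact and subanalytic. If $\pi_{K'\cap F^{-1}(s)}(\alpha)=0$ for all $s$, then
$\alpha$ is formally exact along $K'$.
\end{lemma}

\begin{proof}
Let $\tilde\alpha$ be a lift of $\alpha$, and let $\Gamma$ be the graph of
$F|_{K'}$. By Proposition~\ref{prop:whitney} there is a smooth $\tilde u$ such
that $\tilde\alpha-d_x\tilde u$ is flat along $\Gamma$. Restrict $x$ to $M$, and
let $u_0$ and $u_{e_j}$ be the values of $\tilde u$ and of
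$\partial_{z_j}\tilde u$ at $z=F(x)$. The chain rule shows that
$\alpha-du_0+\sum_j dF_j\wedge u_{e_j}$ is flat along $K'$.
\end{proof}

Taking for $K'$ a compact subanalytic neighbourhood of $K$ in $U$, we obtain
(c)$\Rightarrow$(a).

Suppose that $F$ is proper and that (b) or (c) holds on $M$. Take a locally
finite partition of unity $(\chi_\nu)$ with compact supports on the base. The
form $\alpha$ is exact near the compact set
$F^{-1}(\operatorname{supp}\chi_\nu)$. So $\chi_\nu(F)\alpha$ is exact on $M$,
with primitives supported in that set. Summing over $\nu$ completes the proof of
Theorem~\ref{thm:forms}.

\subsection{Integrable systems}
We pass from $g$ to a $1$-form by means of the following lemma. We write
$\alpha(X)$ for $(\alpha(X_1),\dots,\alpha(X_n))$.

\begin{lemma}\label{lem:ham}
Let $F$ be an integrable system which is regular in codimension one.
\begin{enumerate}
\item A smooth or formal $1$-form $\eta$ such that $\eta(X)=0$ is a combination
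of the $dF_j$ with smooth, respectively formal, coefficients.
\item If $g$ is formally exact at each point of $U$, then $g=\alpha(X)$ for a
smooth $1$-form $\alpha$ on $U$ which is formally exact at each point.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By Malgrange's theorem it is enough to treat the formal case. Over the field
of fractions of the formal power series, the $X_i$ are independent and their
annihilator is spanned by the $dF_j$. Hence $\eta=\sum c_jdF_j$ over this field.
By Cramer's rule the denominator of $c_j$ divides every maximal minor of $dF$.
These minors have no common factor, so $c_j$ is a power series.

(2) If $\iota_Z\omega=-\alpha$, then $\alpha(X)=dF(Z)$. The system $dF(Z)=g$ has
analytic coefficients, and a formal solution $G$ of \eqref{main} gives a formal
solution of it. So it has a smooth solution $Z$, which defines $\alpha$. At each
point, (1) applies to $\alpha-dG$ and shows that $\alpha$ is formally exact.
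\end{proof}

By (1), $\alpha$ is determined by $g$ up to an exact form, and $g$ is exact if
and only if $\alpha$ is. We may thus put $\pi_Y(g)=\pi_Y(\alpha)$. This class
satisfies \eqref{lin} and vanishes for exact $g$, so the proof of
Lemma~\ref{lem:fibre} applies to $g$ without change. This gives
(b)$\Rightarrow$(c) in Theorem~\ref{thm:ham}. The other assertions follow from
Theorem~\ref{thm:forms} applied to $\alpha$. \qed

\begin{proof}[Proof of Corollary~\ref{cor:closed}]
A continuous linear map between spaces of formal power series, with the product
topology, has closed image. So the elements which are formally exact at every
point form a Fr\'echet space $\mathcal E$. The prolongations of these elements
form a Fr\'echet space too, and it maps onto $\mathcal E$. Each period is
continuous on the space of prolongations. By the open mapping theorem it is
continuous on $\mathcal E$. Now apply (c).
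\end{proof}

\begin{rem}\label{rem:smooth}
The theorems fail if $F$ is only smooth, even when its Taylor series are regular
in codimension one. On $\R^4$ take
$\omega=d\theta\wedge d\lambda+dx\wedge dy$ and
\[
F=(\lambda,\ y^2+x^3+a(\lambda)x),\qquad a(\lambda)=e^{-1/\lambda^2},\qquad
g=(0,a^{1/8}).
\]
Then $g$ is flat along $\{\lambda=0\}$. It is exact on $\{\lambda\neq0\}$, where
$(\theta,\lambda,F_2,y)$ are global coordinates. So (b) holds. A solution $G$
near the origin would be independent of $\theta$. Along an arc of $\{F_2=0\}$
joining $x=0$ to $x=-\sqrt a$ it would vary by
\[
a^{1/8}\int_0^{\sqrt a}\frac{dt}{2\sqrt{t^3+at}}=c\,a^{-1/8},\qquad c>0,
\]
which is unbounded as $\lambda\to0$.
\end{rem}

\section{Deformations of completely integrable systems}\label{sec:def}

We use the terminology of \cite{MV}. Two integrable systems are
\emph{equivalent} if they have the same smooth first integrals. An
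\emph{infinitesimal deformation} of $F$ is a tuple $g$ such that
$X_i(g_j)=X_j(g_i)$. It is \emph{trivial} if $g_i=f_i+X_i(G)$, where the $f_i$
are first integrals. A germ is \emph{infinitesimally stable} if all its
infinitesimal deformations are trivial.

In Sections~7.1 and~7.2, $F$ is a proper integrable system which is regular in
codimension one.

\subsection{Formal and smooth normal forms}
Let $\Delta$ be the set of critical values of $F$, and put
$\Sigma=F^{-1}(\Delta)$. Using an analytic metric, let $V_j$ be the vector field
orthogonal to the fibres which projects to $\partial/\partial z_j$. It is the
quotient of an analytic vector field by an analytic function vanishing only on
the critical set. So the product of $V_j$ with a function flat along $\Sigma$ is
smooth and flat along $\Sigma$.

\begin{thm}\label{thm:trivial}
An infinitesimal deformation which is formally exact along each singular fibre
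is trivial.
\end{thm}

\begin{proof}
By a partition of unity we may work over a small ball in the base. The
deformation $g$ is formally exact at every point, the regular points being
covered by the classical Poincar\'e lemma. Apply Lemma~\ref{lem:fibre} to the
singular fibres, and then Lemma~\ref{lem:glue} to the part of $\Sigma$ over the
closed ball. After subtracting an exact term we may assume that $g$ is flat
along $\Sigma$.

Outside $\Sigma$, let $\langle\psi\rangle$ denote the average of a function
$\psi$ on the Liouville tori, and put $f_i=\langle g_i\rangle$. Taking
divergences with respect to $\omega^n$, we have
\begin{equation}\label{avg}
\partial_{z_j}\langle\psi\rangle=\langle V_j\psi+\psi\dv V_j\rangle
-\langle\psi\rangle\langle\dv V_j\rangle .
\end{equation}
By \L ojasiewicz's inequality, each derivative of $V_j$ is bounded by a negative
power of $\dist(F,\Delta)$, while each derivative of $g$ is
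$O(\dist(F,\Delta)^k)$ for all $k$. Iterating \eqref{avg}, we find that all the
derivatives of $f_i$ tend to $0$ at $\Sigma$. Extended by zero, $f_i$ is thus a
smooth first integral, flat along $\Sigma$. Now $g-f$ is flat along the singular
fibres. It has zero averages, so it is exact near each regular fibre. By
Theorem~\ref{thm:ham} it is exact.
\end{proof}

The non-linear version reduces smooth normal forms to a formal problem.

\begin{thm}\label{thm:normal}
Let $F'$ be a smooth integrable system on $(M,\omega)$ such that $F'-F$ is flat
along $\Sigma$. Then near each singular fibre of $F$ there is a
symplectomorphism $\psi$ such that $F'\circ\psi$ is equivalent to $F$.
\end{thm}

\begin{proof}
We work over a ball around the critical value, shrinking it when necessary. Put
$F_t=F+t(F'-F)$. The matrix $A_t$ with columns $dF_t(V_j)$ is the identity plus
a matrix flat along $\Sigma$, so it is invertible near the fibre. The vector
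field
\[
W_t=-\sum_j\big(A_t^{-1}(F'-F)\big)_jV_j
\]
is smooth and flat along $\Sigma$, and its flow $\varphi_t$ satisfies
$F_t\circ\varphi_t=F$. Hence $F$ is integrable for
$\omega_1=\varphi_1^*\omega$. Moreover $\omega_1-\omega=d\beta$, where
$\beta=\int_0^1\varphi_t^*\iota_{W_t}\omega\,dt$ is flat along $\Sigma$.

For $t$ in a neighbourhood of $[0,1]$, the form $\omega_t=\omega+t\,d\beta$ is
symplectic near the fibre, and $F$ is integrable for it. Let $X_i^t$ be the
Hamiltonian vector fields for $\omega_t$, and let $f_i^t$ be the average of
$\beta(X_i^t)$ on the tori. By \eqref{avg}, with $t$ as one more parameter,
$f^t$ is smooth in all variables and flat along $\Sigma$. Put
\[
\alpha^t=\beta+\sum_jf_j^t\,\iota_{V_j}\omega_t .
\]
This form is smooth and flat along $\Sigma$, and
$\alpha^t(X^t)=\beta(X^t)-f^t$. It is closed and has zero periods on each
Liouville torus. Theorem~\ref{thm:forms}, applied to the map $(F,t)$, gives a
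smooth family $G^t$ such that $\beta(X_i^t)=f_i^t+X_i^t(G^t)$.

Define $Z_t$ by $\iota_{Z_t}\omega_t=dG^t-\beta$. Then $Z_t(F_i)=f_i^t$. These
functions vanish on $\Sigma$ and $F$ is proper, so the flow $\rho_t$ of $Z_t$
exists near the fibre for $0\leq t\leq1$. They are first integrals, so $\rho_t$
maps Liouville tori to Liouville tori. Also $\rho_t^*\omega_t=\omega$ by Moser's
argument. Take $\psi=\varphi_1\circ\rho_1$. Then $\psi^*\omega=\omega$, and
$F'\circ\psi=F\circ\rho_1$ has the same first integrals as $F$.
\end{proof}

\subsection{Symplectic forms on a given fibration}
Here the two forms need not be close to each other.

\begin{thm}\label{thm:sympl}
Let $\omega_0,\omega_1$ be smooth symplectic forms for which $F$ is integrable.
The following are equivalent.
\begin{enumerate}
\item There is a diffeomorphism $\psi$ with $\psi^*\omega_0=\omega_1$ which is
homotopic to the identity through smooth maps preserving $F$.
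\item $\omega_1-\omega_0=d\beta$ for a $1$-form $\beta$ which is formally exact
along each fibre.
\end{enumerate}
\end{thm}

\begin{proof}
Assume (1). The homotopy formula gives a primitive $\beta$ of
$\omega_1-\omega_0$ which vanishes on the Liouville tori, because the homotopy
preserves each of them and they are Lagrangian. By Lemma~\ref{lem:ham}(1),
$\beta$ is a combination of the $dF_j$, and so it is exact.

Assume (2). By Theorem~\ref{thm:forms},
$\omega_1-\omega_0=\sum da_j\wedge dF_j$ with $a=(a_1,\dots,a_n)$ smooth. Let
$\Phi$ be the action of $\R^n$ generated by $F$ and $\omega_0$. Following the
case of one degree of freedom \cite{BGK,KM}, put $\psi(x)=\Phi_{a(x)}(x)$. Then
$d\psi(v)=d\Phi_{a(x)}(v+\sum da_j(v)X_j)$, whence
\[
\psi^*\omega_0=\omega_0+\sum_j da_j\wedge dF_j=\omega_1 .
\]
So $\psi$ is a local diffeomorphism. It preserves $F$, so it is proper, and
therefore a covering. It is homotopic to the identity through the maps
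$x\mapsto\Phi_{ta(x)}(x)$, so it has only one sheet.
\end{proof}

\subsection{Analytic stability does not imply smooth stability}
For non-degenerate points, infinitesimal stability holds in both categories
\cite{MV}. One might expect that it always passes from the analytic category to
the smooth one. The hyperbolic analogue of the Hamiltonian Hopf bifurcation
shows that it does not. A related phenomenon, for the structural stability of a
compact fibre, was found by Kudryavtseva and Oshemkov \cite{KO}.

\begin{thm}
On $\R^6$, with $\omega=d\theta\wedge d\lambda+dx_1\wedge dy_1+dx_2\wedge dy_2$,
let $F=(\lambda,J,H)$, where
\[
J=x_1y_1-x_2y_2,\qquad H=y_1y_2+\lambda x_1x_2+(x_1x_2)^2 .
\]
This integrable system is regular in codimension one. Its germ at the origin is
infinitesimally stable in the analytic category, but not in the smooth category.
\end{thm}

\begin{proof}
Put $a=x_1x_2$ and $c=x_1y_1+x_2y_2$. We have $X_1=\partial_\theta$ and
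$X_3=a\partial_\theta+Y$, where
\begin{align*}
X_2&=x_1\partial_{x_1}-y_1\partial_{y_1}-x_2\partial_{x_2}+y_2\partial_{y_2},\\
Y&=y_2\partial_{x_1}+y_1\partial_{x_2}-(\lambda+2a)(x_2\partial_{y_1}+x_1\partial_{y_2}).
\end{align*}
The complex critical set is given by $y_2=\mu x_1$, $y_1=-\mu x_2$,
$\lambda=-2a-\mu^2$, with $\mu\in\mathbb C$. It has codimension two.

\medskip\noindent\textbf{1. Analytic deformations.}
Let $g$ be an analytic infinitesimal deformation. Integrating $g_1$ in $\theta$,
we may assume that $g_1=0$, so that $g$ does not depend on $\theta$. The
operator $X_2$ is diagonal on monomials, with integer eigenvalues. Subtracting
another exact term we may therefore assume that $X_2(g_2)=0$. Then
$X_2(g_3)=X_3(g_2)$ lies both in the image and in the kernel of $X_2$, so it is
zero. Thus $g_2$ is a first integral, and $g_3$ is an analytic function of the
invariants $a,c,\lambda,J,H$. These satisfy
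\[
c^2=P(a):=J^2+4a(H-\lambda a-a^2),\qquad Y(a)=c,\qquad Y(c)=\tfrac12P'(a).
\]
By Weierstrass division $g_3=A(a)+cB(a)$, where $A$ and $B$ also depend on $F$.
The term $cB$ equals $Y(\int B\,da)$. Next, $Y(cQ(a))=PQ'+\frac12P'Q$. Consider
the map
\[
(u_0,u_1,Q)\longmapsto u_0+u_1a+PQ'+\tfrac12P'Q .
\]
For $F=0$ it sends $Q=a^k$ to $-(4k+6)a^{k+2}$. It is then an isomorphism for
the norms $\sum(k+1)|Q_k|\rho^k$ on $Q$ and $\sum|A_k|\rho^k$ on the target, for
any $\rho>0$. It remains one for small values of $F$, and its inverse depends
analytically on $F$. So we are reduced to $g=(0,g_2,u_0(F)+u_1(F)a)$. This is
trivial, because $X(u_1\theta)=(u_1,0,u_1a)$.

\medskip\noindent\textbf{2. A smooth deformation.}
Let $h=\operatorname{sign}(x_1)\,e^{1/a}$ where $a<0$, and $h=0$ elsewhere. This
function is smooth, and it is annihilated by $X_1$ and $X_2$. So $g=(0,0,h)$ is
an infinitesimal deformation. It is even tangent to the family of integrable
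systems $(\lambda,J,H+th)$.

Fix a small $\epsilon>0$, and take $\theta=0$, $\lambda=2\epsilon^2$. The arc
\[
x_2=-x_1,\qquad y_2=-y_1,\qquad y_1=x_1^2-\epsilon^2,\qquad |x_1|<\epsilon,
\]
is a trajectory of $Y$. Its end points $m_\pm$ are zeros of $Y$, at which
$a=-\epsilon^2$. If $g_i=f_i+X_i(G)$ near the origin, then
$h=f_3-af_1+Y(G)$. The first integrals $f_i$ are constant on the arc, and so
$h(m_+)=h(m_-)$. But $h(m_\pm)=\pm e^{-1/\epsilon^2}$.
\end{proof}

The points $m_\pm$ lie on a single complex critical orbit, but on two different
real ones, and these are joined inside one real fibre. Analytic functions cannot
treat the two real orbits independently, whereas smooth functions can. This is
why the criterion of Theorem~\ref{thm:ham} has to be expressed along the real
fibres.

\end{document}
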